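\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\hD}{\widehat D}
\newcommand{\hG}{\widehat G}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\vskip0.3cm\noindent{\it #1}\par\nobreak\vskip0.2cm\noindent}

\begin{document}
\title{The integrable potentials of Holt type and their Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all planar potentials $a(x)y^2+b(x)$ that have a second integral
polynomial in the momenta. The analytic functions $a$, $b$ and the degree of
the integral are arbitrary. In particular, the Holt system is integrable only
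in its three known cases. One $2\times2$ Lax pair is constructed for a family
containing the Holt and H\'enon--Heiles systems at $\beta=6$ together with
their transcendental deformation.
\end{abstract}

\section{Introduction}
The Holt Hamiltonian
\begin{equation}\label{holt}
H=\tfrac12(p^2+q^2)+\alpha\,x^{-2/3}\bigl(\tfrac34\beta x^2+y^2+\gamma\bigr),
\qquad p=p_x,\quad q=p_y,
\end{equation}
has a second integral of degree $3$, $4$, $6$ in the momenta when
$\beta=1,6,16$ \cite{Ho,GDR,Hi87}. Exchanging $y$ with its momentum and
changing the time turns it into the H\'enon--Heiles system \cite{Hi83,HGDR}.
In this way Tsiganov \cite{Ts} carried the Lax pairs of Fordy \cite{Fo} over to
these three cases. Whether there are other cases was not decided there.

Both systems belong to the class
\begin{equation}\label{class}
E=2H=p^2+q^2+U,\qquad U=a(x)\,y^2+b(x),
\end{equation}
where $a$ and $b$ are analytic on a disc. We call (\ref{class}) integrable if
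it has an integral which is independent of $E$ and polynomial in $p,q$, with
locally analytic coefficients. For constant $a$ the variables separate, so we
take $a$ nonconstant. Two potentials are equivalent if they are related by
$(x,y)\to(cx+c',cy)$, a constant factor and an additive constant. All constants
may be complex.

Earlier results on this class fix either the potential or the degree of the
integral. The homogeneous potential $xy^2+\frac13\beta x^3$ has a second
meromorphic integral only for $\beta=1,6,16$ \cite{Ito,MRS,MP}; we shall use
this theorem. Galois obstructions for several other families with an invariant
plane are given in \cite{AB}. Integrals of low degree are surveyed in
\cite{Hi87}, and Yehia and Hussein \cite{YH} list further systems with quartic
integrals.

Our purpose is to decide the integrability of (\ref{class}) for all $a$ and
$b$, with no bound on the degree, and to extend the Lax pair of \cite{Ts} at
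$\beta=6$ to the whole family in which that case turns out to lie. We use
leading parts of integrals, as in Ziglin's lemma \cite{Zi}, and Yoshida's
relation between weights of integrals and Kovalevskaya exponents \cite{Yo83}.
The first step leads to Emden--Fowler equations, and the exponents that survive
it occur in the table of solvable cases in \cite{PZ}.

\section{Results}
\begin{theorem}\label{main}
Let $a$ be nonconstant. The system (\ref{class}) is integrable if and only if
$U$ is equivalent to one of the following potentials:
\begin{itemize}
\item[(i)] $U=(By^2+4fg+\gamma)/A$ with $x=\int\sqrt A\,d\f$, where $A=f'(\f)$
and $B=g'(\f)$ are linearly independent solutions of $A''=\varepsilon A$ and
$\varepsilon$ is a constant;
\item[(ii)] $U=xy^2+\frac13\beta x^3+\gamma x$, \ $\beta=1$ or $16$;
\item[(iii)] $U=x^{-2/3}(y^2+\frac34\beta x^2+\gamma)$, \ $\beta=1$ or $16$;
\item[(iv)] $U=x^{-6}(y^2+\frac14x^2)+\gamma x^{-2}+\nu(x^2+ky^2)$, \ $k=1$ or $4$.
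\end{itemize}
In particular, (\ref{holt}) with $\alpha\ne0$ is integrable only for
$\beta=1,6,16$.
\end{theorem}

The choices $(A,B)=(1,\f)$ and $(\f,1)$ in (i) contain the H\'enon--Heiles and
Holt systems at $\beta=6$. For $A=\cosh\f$ the coordinate $x$ is an elliptic
integral and the potential is transcendental. The integrability of (i) is
known: it is system 9 in Table I of \cite{YH}. Items (ii) and (iii) are
classical, and (iv) with $k=4$ separates in parabolic coordinates. We have not
located (iv) with $k=1$ in the literature, but we claim no priority for it. Our
contributions are the completeness of the list and the Lax pair (\ref{LM}).

\head{Integrals and Lax matrices.}
Let $D=p\p_x+q\p_y-\frac12(a'y^2+b')\p_p-ay\p_q$ be the time derivative. Take
$f,g,A,B$ as in (i). The Wronskian of $A,B$ is constant, so
\[
A'=c_1A+c_2B,\qquad B'=c_3A-c_1B
\]
with constants $c_j$. Consider $U=(By^2+W)/A$ with an arbitrary $W(\f)$, and
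put $\pi=\sqrt A\,p$, $J=q^2-E$, $D_\tau=AD$. Then
$\pi^2=Q:=-AJ-By^2-W$ and
\begin{equation}\label{tau}
D_\tau\f=\pi,\quad D_\tau\pi=-\tfrac12(A'J+B'y^2+W'),\quad
D_\tau y=Aq,\quad D_\tau q=-By .
\end{equation}
Differentiation gives
\begin{equation}\label{G}
\begin{aligned}
G&=c_3y^4+2c_1Jy^2-c_2J^2+8(\pi yq-fq^2+gy^2),\\
D_\tau G&=-4(W-4fg)'\,yq .
\end{aligned}
\end{equation}
Thus $G$ is an integral of (i). Now let $\zeta$ be a spectral parameter and put
\begin{gather*}
h=(1-2c_1\zeta-c_2c_3\zeta^2)^{-1},\qquad \lambda=2h\zeta,\qquad
\tilde f=f-\frac{y^2}{4\lambda},\qquad \tilde g=g+\frac{q^2}{4\lambda},\\
\Pi=\frac\pi2-\frac{yq}{4\lambda},\qquad
N_1=\tilde f+\lambda A+\frac{c_2J-c_1y^2}4,\qquad
N_2=\tilde g-\lambda B+\frac{c_1J+c_3y^2}4 .
\end{gather*}
Define $V_1,V_2$ by the linear equations $h(V_1+c_2\zeta V_2)=N_1$ and
$h(V_2-c_3\zeta V_1)=N_2$.

\begin{theorem}\label{lax}
Every system (i) has the Lax representation $DL=[M,L]$ with
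\begin{equation}\label{LM}
L=\begin{pmatrix}\Pi&-hV_1\\-V_2&-\Pi\end{pmatrix},\qquad
M=\frac1A\begin{pmatrix}0&h(A+c_2\zeta B)\\c_3\zeta A-B&0\end{pmatrix}.
\end{equation}
The spectral curve is $z^2=Z(\zeta,E)-(G+c_2E^2)/(32\lambda)$, where $Z$ is
rational in $\zeta$ and depends on the phase variables only through $E$.
\end{theorem}

\begin{proof}
For $W=4fg+\gamma$, equations (\ref{tau}) give
\[
D_\tau N_1=2\Pi(A+\lambda A'),\quad D_\tau N_2=2\Pi(B-\lambda B'),\quad
D_\tau\Pi=-AN_2-BN_1 .
\]
Since $1+c_1\lambda=h(1-c_2c_3\zeta^2)$, the first two equations are equivalent
to $D_\tau V_1=2\Pi(A+c_2\zeta B)$ and $D_\tau V_2=2\Pi(B-c_3\zeta A)$.
Together with the third, these are the entries of the Lax equation.

The functions $A,B$ are affine in $f,g$. Hence there is a quadratic polynomial
$\mathcal C$ with $\mathcal C(f,g)=0$, $\mathcal C_g=A$, $\mathcal C_f=-B$. The
product $hV_1V_2$ is a quadratic polynomial in $(\tilde f,\tilde g)$ with
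gradient $(N_2,N_1)$. So, up to a function of $\zeta$ and $E$,
\[
-\det L=\Pi^2+\tilde f\tilde g+\lambda\,\mathcal C(\tilde f,\tilde g)
-\tfrac14E\,\mathcal C_g(\tilde f,\tilde g)
=-\frac\gamma4-\frac{G+c_2E^2}{32\lambda}.\qedhere
\]
\end{proof}

For $a=a_0+x^{-6}$ and any $b$, put $\Delta=p^2+x^{-6}y^2+b$. Then
\begin{equation}\label{G1}
\begin{aligned}
G_1&=y\bigl(\Delta+\tfrac14x^{-4}-\tfrac12a_0x^2\bigr)-xpq,\\
DG_1&=\bigl(b+\tfrac12xb'+\tfrac14x^{-4}-\tfrac12a_0x^2\bigr)q .
\end{aligned}
\end{equation}
Suppose in addition that
\begin{equation}\label{b6}
b=\tfrac14x^{-4}+\gamma x^{-2}+\nu x^2+\mu x^{-6},\qquad
\delta=2\nu-\tfrac12a_0 .
\end{equation}
Then $DG_1=(\delta x^2-2\mu x^{-6})q$. The functions
\[
R_1=x^4q^2-x^3ypq+\bigl(\tfrac12x^{-2}-\tfrac14a_0x^4-\gamma\bigr)y^2,\qquad
R_2=\Delta^2+x^{-4}q^2
\]
satisfy $DR_1=-3x^2qG_1+4(\nu-a_0)x^4yq$ and $DR_2=4x^{-6}qG_1-3x^{-10}yq$.
Therefore
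\begin{equation}\label{G2}
G_2=G_1^2+\tfrac23\delta R_1+\mu R_2,\qquad
DG_2=\bigl(\tfrac83\delta(\nu-a_0)x^4-3\mu x^{-10}\bigr)yq .
\end{equation}
So $G_2$ is an integral of (iv). An integral that depends on $E$ is a
polynomial in $E$, because generic energy levels are irreducible. Neither $G$
nor $G_2$ is such a polynomial. The list is therefore sufficient, and it remains
to prove that it is complete.

\head{Three lemmas.}
Let $K$ be a second integral. It is polynomial in $y$. Indeed, its top component
in the momenta is a Killing tensor, and by induction a high $y$-derivative of
each lower component is a Killing tensor too. Taking an eigencomponent and
squaring it, we may assume that $K$ is even under $(p,q)\to-(p,q)$ and under
$(y,q)\to-(y,q)$, and that it is not a polynomial in $E$.

From now on a \emph{polynomial} means a polynomial in $p,y,q$ with coefficients
analytic in $x$, and \emph{degree} means total degree in $p,y,q$. For every
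derivation below, the terms of $DR=R'$ divisible by $p$ form a linear ordinary
differential system for the coefficients of $R$. Hence $R$ is determined by its
value at one point $x_1$, and it continues analytically along with the data.

\begin{lemma}\label{lim}
Let derivations $D_n$ converge to $D_*$ uniformly on a disc, and consider
polynomials of bounded degree and prescribed parity.

(a) Any sequence of $d$-dimensional subspaces of $\ker D_n$ has a subsequence
converging to a $d$-dimensional subspace of $\ker D_*$.

(b) If $\dim\ker D_n=\dim\ker D_*$, then any limit of elements of $\im D_n$ lies
in $\im D_*$.
\end{lemma}

\begin{proof}
For (a), choose bases that are orthonormal at $x_1$. For (b), choose preimages
that are orthogonal to $\ker D_n$ at $x_1$. If they were unbounded, their
normalizations would converge to a nonzero element of $\ker D_*$ orthogonal to
$\ker D_*$.
\end{proof}

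\begin{lemma}\label{growth}
Suppose that $a-a_0\sim cx^m$, $b\sim c'x^\kappa$ with $cc'\ne0$, and
$x^2a/b\to0$, as $x\to0$ or $x\to\infty$ in a sector. Then the system is not
integrable in any of these cases:

(a) $m<0$, $\kappa>1$;\qquad (b) $m=1$, $\kappa>2$;

(c) $m<0$, $\kappa<\min(m,-2)$;\qquad (d) $m=1$, $\kappa<0$, $\kappa\neq-2$.
\end{lemma}

\begin{proof}
Put $T=\lambda^{1-\kappa/2}$, where $\lambda$ tends to $0$ or $\infty$. Rescale
$x,p,y,q$ by the factors $\lambda$, $\lambda^{\kappa/2}$,
$\lambda^{(\kappa-m)/2}$, $\eta\lambda^{(\kappa-m)/2}/T$. As $T^2a\to0$, we can
choose $\eta\to0$ with $T^2a/\eta^2\to0$. Then
$TD=D_\lambda+\eta(q\p_y+o(1))$, where $D_\lambda$ acts on $x,p$ only, and a
multiple of $E$ tends to $q^2$. The limit $D_*$ has kernel $\C[h,y,q]$ with
$h=p^2+cx^my^2+c'x^\kappa$, and $\ker D_\lambda$ has the same form.

By Lemma \ref{lim}(a), a combination of $K$ and powers of $E$ tends to some
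$F\in\ker D_*$ that is not a polynomial in $q$. By Lemma \ref{lim}(b),
$\p_yF=F_y+2cyx^mF_h$ equals $D_*(pS)$ with $S\ne0$ polynomial in $h,y,q$.
Solving downwards in powers of $h$ shows that $S$ is a finite sum of terms
$x^s\log^jx$. Fix generic $h,y,q$. Then $\mathcal TS\in\Span(1,x^m)$, where
\[
\mathcal Tx^s=sh\,x^{s-1}-(s+\tfrac m2)cy^2x^{s+m-1}
-(s+\tfrac\kappa2)c'x^{s+\kappa-1}.
\]
Let $s_+$ and $s_-$ be the largest and smallest exponents in $S$. The extreme
terms of $\mathcal TS$ give $s_+<0\le s_-$ in cases (a) and (b), and
$s_+\le1<s_-$ in case (c). Both are absurd. In case (d) they give $s_+=1$ and
$s_-=-\kappa/2$, so $0<s_-<1$. Then nothing can cancel the term $x^{s_-}$ of
$\mathcal TS$.
\end{proof}

In the setting of (\ref{tau}), each polynomial has a unique form $C+\pi S$ with
$C,S$ polynomial in $E,y,q$. With $\mathcal M=Aq\p_y-By\p_q$ we have
\begin{equation}\label{CS}
D_\tau(C+\pi S)=\pi(C_\f+\mathcal MS)+QS_\f+\tfrac12Q_\f S+\mathcal MC .
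\end{equation}
When $\varepsilon=0$ we write $\xi$ for $\f$.

\begin{lemma}\label{poly}
If $\varepsilon=0$ and $W$ is polynomial in $\xi$, then the components $C,S$ of
any integral are polynomial in $\xi$.
\end{lemma}

\begin{proof}
The top part $Q_0=-AJ-By^2$ of $Q$ is linear and nonconstant in $\xi$. The
operator $S\mapsto Q_0S_\xi+\frac12Q_{0\xi}S$ is injective on polynomials in
$E,y,q$. It is diagonal with nonzero eigenvalues on the powers of $Q_0$, so it
maps $\C(E,y,q)[\xi]$ onto itself. The remaining terms of (\ref{CS}) preserve
polynomial dependence on $\xi$, and the claim follows by descending induction on
the degree.
\end{proof}

\head{The function $a$.}
Give $p,y,q$ the \emph{orders} $1,1,2$, and call the terms of highest order the
leading part. The leading part of $E$ is $q^2$. After subtracting a polynomial
in $E$, the leading part of $K$ is not a power of $q$. On setting $q=1$, $y=t$
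it becomes a nonconstant integral of
\begin{equation}\label{hat}
\hD=\p_t+p\p_x-\tfrac12a'(x)\,t^2\p_p ,
\end{equation}
which does not involve $b$. Formula (\ref{CS}) and Lemma \ref{poly} hold for
$A\hD$ as well, with $Q=A\Delta-Bt^2$, $\Delta=p^2+at^2$ and
$\mathcal M=A\p_t+2tB\p_\Delta$.

Put $\rho=dx/da$. The functions $a=B/A$ of family (i) are those with
$\rho=P(a)^{-5/4}$, $\deg P\le2$. To see this, take $A=P^{-1/2}$ and
$d\f=da/P$; then $4\varepsilon$ is the discriminant of $P$. We write $\hG$ for
the leading part of $G$ at $q=1$, or of $G_1$ when $a=a_0+x^{-6}$. It is an
integral of $\hD$. Its component of top degree is a multiple of
$t^4P(\Delta/t^2)$ or of $t(\Delta-a_0t^2)$, respectively.

\begin{prop}
If $\hD$ has a nonconstant integral, then up to equivalence either
$\rho=P(a)^{-5/4}$ with $\deg P\le2$, or $a=a_0+x^{-6}$. Unless $P$ is
constant, $\ker\hD=\C[\hG]$.
\end{prop}

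\begin{proof}
\emph{Step 1: a linear equation for $\rho$.}
Use $a$ as the coordinate. Then $\rho\hD=D_0+\rho\p_t$ with
$D_0=p\p_a-\frac12t^2\p_p$. Put $u=\Delta/t^2$ and
$\mathcal D=(u-a)\p_a-\frac12$. For $C,S$ polynomial in $\Delta,t$ we have
$D_0(C+pS)=pC_a+t^2\mathcal DS$, so $\ker D_0=\C[\Delta,t]$.

An integral of degree $N$ therefore has a top component $t^NF(u)$ with
$\deg F\le N/2$. Its component of degree $N-2$ gives
\begin{equation}\label{first}
\mathcal DS=-\rho\,\bigl(NF(u)-2(u-a)F'(u)\bigr),\qquad
\deg_uS<M:=\lfloor(N-1)/2\rfloor .
\end{equation}
Expanding in powers of $u-a$ and eliminating $S$, we find that (\ref{first}) is
equivalent to
\begin{equation}\label{ode}
\sum_{k=0}^M\frac{\Gamma(k+\frac12)(N-2k)}{k!}
\Bigl(\frac d{da}\Bigr)^{M-k}\bigl(F^{(k)}(a)\,\rho\bigr)=0 .
\end{equation}
This equation has the form $\sum e_kF^{(k)}\rho^{(M-k)}=0$ with constants $e_k$
and $e_0\ne0$. It is Fuchsian, and its finite singular points are roots of $F$.

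Let $c$ be a root of multiplicity $n$, and put $v=a-c$. To find the exponents at
$c$, take $F=(u-c)^n$, $\rho=v^\sigma$ and $S=\sum S_k(u-c)^kv^{\sigma+n-k}$ in
(\ref{first}). The resulting bidiagonal system is solvable exactly for
\begin{equation}\label{exps}
\sigma=0,\dots,M-n-1;\qquad \sigma=-\tfrac52,\dots,-n-\tfrac12;\qquad
\sigma=\tfrac nN-\tfrac32\quad(\text{if }2n<N).
\end{equation}
The integer exponents give holomorphic solutions, since the first $M-n$ Taylor
coefficients can be chosen freely. The half-integer exponents give the exact
solutions $v^{-j-3/2}$, $1\le j<n$. Indeed, differentiate the identity
\[
(a-c)^{-3/2}=-2\,\mathcal D\bigl[(a-c)^{-1/2}/(u-c)\bigr]
\]
$j$ and $j-1$ times in $c$. The poles at $u=c$ so produced are cancelled in
(\ref{first}) by the zeros of $F$ and $F'$.

\emph{Step 2: the kernels.}
Let $\rho=v^{-5/4}$ or $v^{-7/6}$. By homogeneity, each power of $u-c$ in $F$
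satisfies (\ref{ode}) separately. If $\rho=P^{-5/4}$ with two distinct roots,
then (\ref{exps}) forces each root to have multiplicity $N/4$ in $F$. In all
three cases:
\begin{equation}\label{top}
\text{(\ref{first}) implies that $t^NF$ is a multiple of a power of the top
component of $\hG$.}
\end{equation}
Hence $\ker\hD=\C[\hG]$.

For $\rho=v^{-5/2}$ take $A=\xi$, $B=1$. By Lemma \ref{poly} the integrals are
polynomials in $\xi,\pi,\Delta,t$. In the time $\tau$ these variables obey the
linear system $\xi'=\pi$, $\pi'=\Delta/2$, $\Delta'=2t$, $t'=\xi$, whose
eigenvalues are $\pm1,\pm i$. Its invariants are generated by $\hG$ and by
$\pi^2-\xi\Delta+t^2$, which vanishes. Again $\ker\hD=\C[\hG]$.

\emph{Step 3: powers.}
Continue $\rho$ to any point $c\in\C$ along any path, and let $\sigma$ be its
leading exponent there. It is a nonnegative integer, a half-integer
$\le-\frac52$, or a number in $(-\frac32,-1)$. Rescaling and Lemma \ref{lim}(a)
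show that $D_0+v^\sigma\p_t$ has a nonconstant integral. We claim that
\begin{equation}\label{four}
\sigma\in\{0,-\tfrac52,-\tfrac54,-\tfrac76\}.
\end{equation}
Suppose not. The equation is invariant under $(p,t)\to(-ip,it)$. It is also
invariant under the scaling in which $t,p,v$ have weights $1,\theta,2\theta-2$,
where $\theta=(2\sigma+3)/(2\sigma+1)$. Take an integral $I$ of least positive
degree $N$. It is determined up to a constant by its top component, which we may
take to be $t^e(p^2+vt^2)^n$ with $e+2n=N$. Let $d=e+2n\theta$ be its weight.

If $\sigma\in(-\frac32,-1)$, then (\ref{exps}) gives $\theta=-n/(N-n)$ and
$d=N(2\theta+1)$, which is nonzero since $\sigma\ne-\frac76$. Otherwise
$\theta\in[\frac23,\frac53]$, $2\theta\notin\Z$, and $d>0$. So we may choose $I$
homogeneous and an eigenvector of the discrete symmetry.

The polynomial $I$ is squarefree. Indeed, each factor $I_j$ of its squarefree
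decomposition can be taken homogeneous, and its derivative is $\Lambda_jI_j$
with $\deg\Lambda_j\le1$. The two symmetries force $\Lambda_j=k_jp/v$ with
constant $k_j$. Then $v^{-k_j}I_j$ is an integral, and the minimality of $N$
applies.

In the variables $vt^{2-2\theta}$, $pt^{-\theta}$ and the time $\log t$, the
equation is a planar autonomous system. It has an equilibrium with both
coordinates nonzero, whose eigenvalues are the roots $r_1,r_2$ of
\[
r^2+(2\theta+1)r+4\theta=0 .
\]
They are real with opposite signs for $\theta<0$, and non-real for
$\theta\in[\frac23,\frac53]$. Such an equilibrium has exactly two invariant
analytic curves, both smooth \cite{IY}. The function $t^{-d}I$ is a reduced
eigenfunction of the planar field with eigenvalue $-d$. Hence
$d=-j_1r_1-j_2r_2$ with $j_1,j_2\in\{0,1\}$.

If the roots are non-real, then $e+2n\theta=1+2\theta$. This forces $e=n=1$, and
then $\sigma=-\frac76$ by (\ref{exps}). If the roots are real, then
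$(N-j_1)r_1+(N-j_2)r_2=0$. Here $j_1=j_2$ again gives $\sigma=-\frac76$, while
$j_1\ne j_2$ gives
\[
N(N-1)(N-3n)^2=4n(N-n)=N^2-e^2 .
\]
It follows that $N=3n\pm1$ and $N=e^2=(n\pm1)^2$. So $n=1$, $N=4$ and
$\sigma=-\frac54$. This proves (\ref{four}).

\emph{Step 4: the exponent $-\frac52$.}
Suppose that $\rho=v^{-5/2}+\rho_1$ near $c$, after normalization, with
$\rho_1\ne0$ of lower order. Then $\rho_1$ also solves (\ref{ode}), and its
leading exponent $\sigma$ is a nonnegative integer or lies in $(-\frac32,-1)$.
Let $D_*=D_0+v^{-5/2}\p_t$. Rescaling and both parts of Lemma \ref{lim} give
$v^\sigma\p_t\psi(\hG)\in\im D_*$ for some nonconstant polynomial $\psi$.

Taking a homogeneous component, we get $D_*R=v^\sigma\p_t\hG^k$ with $k\ge1$.
The weight $2k-\sigma-\frac52$ is not an integer, whereas homogeneous elements of
$\ker D_0$ and $\ker D_*$ have integer weight. So $R$ can be chosen homogeneous
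of this weight, and its top component is not in $\ker D_0$. The top-degree
equation is then (\ref{first}) for $\rho=v^\sigma$, $F=(u-c)^{2k}$, $N=4k$. By
(\ref{exps}) this requires $\sigma\le-\frac52$, a contradiction. Thus $\rho$ is
exactly a multiple of $v^{-5/2}$ whenever this exponent occurs.

\emph{Step 5: conclusion.}
Assume that the exponent $-\frac52$ does not occur. By (\ref{four}), no branch of
$\rho$ has a zero. A root of $F$ at which some branch is singular has
multiplicity $N/4$ or $N/3$. Since $\deg F\le N/2$, there are at most two such
roots.

If there are two, then $F=P^{N/4}$ with $P$ quadratic. The function $P^{-5/4}$
solves (\ref{ode}), because $\hG^{N/4}$ is an integral. Together with the
$2(N/4-1)$ exact solutions of Step 1 it forms a basis. The latter cannot occur
in $\rho$, so $\rho$ is a multiple of $P^{-5/4}$.

If there is at most one, say $c$, then $\rho$ is a finite sum of terms
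$v^\sigma\log^jv$. As a function of $\log v$ it is entire, of exponential type
and without zeros. So it is a single power, and (\ref{four}) applies.
\end{proof}

Suppose that $P$ is not constant. Let $G_*$ be one of $G,G_1,G_2$, so that
$DG_*=r(x)y^lq$ with $l=0$ or $1$. We claim that
\begin{equation}\label{coh}
\hD R=\psi(\hG)\,t^l\,r(x)
\end{equation}
for some polynomial $R$ and some nonzero polynomial $\psi$ in one variable.

Indeed, by the Proposition and by parity we can subtract polynomials in $E,G_*$
from $K$ until $K=\Phi(E,G_*)+R'$, where $R'$ is zero or its leading part is not
an integral of (\ref{hat}). We have $\Phi_{G_*}\ne0$, for otherwise $R'=0$ and
$K$ is a polynomial in $E$. The leading part of $DR'=-\Phi_{G_*}ry^lq$ gives
(\ref{coh}).

Where (\ref{top}) holds, we can also subtract powers of $\hG$ from $R$. We then
assume that $\deg R$ exceeds the degree of the right side of (\ref{coh}) by at
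most one. It remains to determine $b$ for each of four types of $a$.

\head{Case (i): $P$ has nonzero discriminant.}
Normalize $\varepsilon=1$, and write $A=A_+e^\f+A_-e^{-\f}$. Then
$A\Delta-Bt^2=\Delta_+e^\f+\Delta_-e^{-\f}$, where $\Delta_\pm$ are independent
linear forms in $\Delta,t^2$. The top component of $\hG$ is a multiple of
$\Delta_+\Delta_-$. Put $s=(W-4fg)'$ and $k=\deg\psi$.

Take the part of (\ref{coh}) of degree $4k+1$ that is even in $\pi$, with
$S=t\sum_{j=0}^{2k-1}S_j\Delta_+^j\Delta_-^{2k-1-j}$ in (\ref{CS}). The
component of $R$ of degree $4k+2$ has constant coefficients. Up to a constant
factor in $s$, we obtain
\[
e^\f\bigl(S_{j-1}'+\tfrac12S_{j-1}\bigr)+e^{-\f}\bigl(S_j'-\tfrac12S_j\bigr)
\equiv\delta_{jk}\,s\pmod{\Span(e^\f,e^{-\f})}
\]
for $0\le j\le2k$, with $S_{-1}=S_{2k}=0$. Solving upwards, the $S_j$ with $j<k$
are combinations of $e^{2n\f}$ and $e^{(2n+1/2)\f}$, $n\ge0$. Solving downwards,
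those with $j\ge k$ have the opposite exponents. So $s$ is a finite combination
of $e^{\sigma\f}$ with $\sigma$ an odd integer or $\sigma=\pm(2n+\frac32)$.

Suppose that the largest exponent $\sigma$ exceeds $1$, and let $\f\to+\infty$.
If $A_+=0$, then $x\to0$, $a\sim cx^{-4}$ and $b\sim c'x^{-2\sigma-2}$. This
contradicts Lemma \ref{growth}(c). If $A_+\ne0$, then $x\to\infty$ and
$a=a_0+cx^{-4}+O(x^{-8})$. For $\sigma>2$ we have $b\sim c'x^{2\sigma-2}$, which
contradicts Lemma \ref{growth}(a).

There remains $\sigma=\frac32$ with $A_+\ne0$. All the data are meromorphic at
$x=\infty$, and $r=c'x+c''+O(x^{-3})$ with $c'\ne0$. The solutions of
(\ref{hat}) near $t=\infty$ are
\[
x=z_0t+z_1+z_2t^{-1}+z_3t^{-2}+\dots,\qquad z_3=-\tfrac53c\,z_1z_0^{-6},
\]
with $z_0\ne0$ and $z_1$ arbitrary. Continuing $R$ around $t=\infty$ changes it
by an element of $\ker\hD$. By (\ref{coh}) this change is a nonzero multiple of
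$\psi(\hG)z_3$. So $z_3$ is a rational function of $\hG$. But under
$(x,p)\to-(x,p)$ the function $z_3$ is odd and $\hG$ is even, a contradiction.

The same argument applies to the smallest exponent. Hence $s\in\Span(A,B)$. After
changing the constants of integration in $f$ and $g$, we get $W=4fg+\gamma$. This
is family (i).

\head{Case (ii): $a=x$.}
The integrals of (\ref{hat}) are the polynomials in $p_0=p+t^3/6$ and
$x_0=x-p_0t+t^4/24$. The leading part of $K$ gives a nonconstant one,
$I(x_0,p_0)$. Every polynomial in $x,p,t$ lies in $\im\hD$. So the terms of
$DK=0$ two orders below the top give
\[
b'(x)\,(I_{p_0}-tI_{x_0})=\hD R .
\]
If $p_0$ divides the left side, then $R|_{p_0=0}$ is a polynomial in $x_0$. We
may subtract it and divide by $p_0$. Repeating this, and then setting $p_0=0$, we
get $b'(\psi_1(x_0)+t\psi_2(x_0))=\hD R$ with $(\psi_1,\psi_2)\ne0$.

Now $t^4=24(x_0-x)$, and we can separate the powers of $t$ modulo $4$. This gives
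\[
b'=(x_0-x)S_x-\sigma S,\qquad \sigma=\tfrac14\ \text{or}\ \tfrac12,
\]
where $S(x,x_0)$ is rational in $x_0$ with fixed poles. Expand $S$ in partial
fractions. The coefficients of its polynomial part are polynomials in $x$. The
coefficient $S_j$ of $(x_0-c)^{-j}$ satisfies
$(c-x)S_j'-\sigma S_j=-S_{j+1}'$.

It follows that $b$ is a polynomial plus a finite combination of the powers
$(x-c)^{-\sigma-n}$, $n\ge0$. These powers are excluded by Lemma
\ref{growth}(d), and Lemma \ref{growth}(b) gives $\deg b\le3$. Cubic $b$ is
treated below, together with the next case.

\head{Case (iii): $a=a_0+x^{-2/3}$.}
After rescaling, $A=\xi$, $B=1+a_0\xi$ and $x=\frac23\xi^{3/2}$. We first show
that $W$ is a polynomial. Put $s=(W-4fg)'$ and $k=\deg\psi$, and write
$\Delta=p^2+t^2/\xi$. As in Lemma \ref{poly}, the components of $R$ in
(\ref{coh}) of degree greater than $4k$ are polynomial in $\xi$. Their
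contribution can be integrated as in that lemma, with a power of $\Delta$ as
denominator. Setting $\Delta=1$, we obtain
\[
ts=(\xi-t^2)S_\xi+\tfrac12S,\qquad S=\sum S_j(\xi)t^j .
\]
For $j\ge3$ this says $S_{j-2}'=\xi S_j'+\frac12S_j$. So $S_1$ is a polynomial,
and so is $s=\xi S_1'+\frac12S_1$. By Lemma \ref{growth}(a),
$W=\sum_{n\le4}w_n\xi^n$, and $w_4=0$ if $a_0=0$. In the rest of this case we
assume $a_0\ne0$, and we show that $w_4=a_0$ and $w_3=2$.

Give $\xi,\pi,y,q$ the weights $1,2,2,2$. By Lemma \ref{poly}, $K$ is a finite
sum of homogeneous terms. After subtracting a polynomial in $E$, its part $K^0$
of top weight is an integral of
\[
\ddot x=-\Omega^2x-\tfrac12y^2(1/\xi)_x,\qquad \ddot y=-\omega^2y,\qquad
\Omega^2=\tfrac94w_4,\quad \omega^2=a_0,
\]
and is not a polynomial in $q^2+a_0y^2$. Write $y=y_++y_-$ with
$\dot y_\pm=\pm i\omega y_\pm$, and put $\eta=2y_+y_-$. The \emph{harmonic} of
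$y_+^my_-^n$ is $m-n$. Only even harmonics occur in $K^0$.

Let $\p$ be the derivative along the curve $\pi^2=\xi\Delta-w_4\xi^4-\eta$ with
$\p\xi=\pi$, for constant generic $\Delta$. We shall need the equation
\begin{equation}\label{Z}
(\p+il\omega\xi)\,Z=1,\qquad Z\ \text{polynomial in }\xi,\pi .
\end{equation}
For $l=0$ and $w_4\ne0$ it has no solution, since $d\xi/\pi$ is a holomorphic
differential on an elliptic curve. For $l=2$, write $Z=C+\pi S$ and eliminate
$C$. The equation becomes $\mathcal TS\in1+\C\xi$, where
\[
\mathcal T\xi^n=d_n\xi^{n+3}+(n+\tfrac12)\Delta\xi^n-n\eta\xi^{n-1},\qquad
d_n=\frac{4a_0}{n+2}-w_4(n+2).
\]
At $\eta=0$ the residue classes of $n$ modulo $3$ decouple. A solution requires
$d_{3j}=0$ for some $j\ge0$, that is,
\begin{equation}\label{res}
4a_0=w_4(3j+2)^2,\qquad \omega/\Omega=\pm(j+\tfrac23).
\end{equation}

If $j\ge1$, there is no solution modulo $\eta^2$. To see this, rescale so that
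$w_4=-1$ and $\Delta=1$; then $d_n<0$ for $n<3j$. The solution at $\eta=0$ is
$\sum S_n\xi^n$ over $n=0,3,\dots,3j$, and all $S_n$ are positive. The
coefficients $\tilde S_n$ of the first correction satisfy
\[
d_{n-3}\tilde S_{n-3}+(n+\tfrac12)\tilde S_n=(n+1)S_{n+1},\qquad
n=3j-1,\dots,5,2,
\]
with $\tilde S_{3j-1}=\tilde S_{-1}=0$. Descending in $n$ gives
$\tilde S_n\le0$. This contradicts the last equation, $\frac52\tilde S_2=3S_3$.

Now consider the part of $K^0$ of lowest degree in $y_\pm$. Put
$X=p\p_x-\Omega^2x\p_p$ and $z_\pm=p\pm i\Omega x$. The coefficient of the
harmonic $h$ is annihilated by $X+ih\omega$. So it is a multiple of
\[
I=z_+^{n_+}z_-^{n_-},\qquad (n_+-n_-)\Omega=-h\omega ,
\]
where $n_\pm\ge0$ are integers and $n=n_++n_-$ does not depend on $h$. After
subtracting a power of $\eta$ from $K^0$, we have $n\ge1$. Take the largest $h$
that occurs; by time reversal $h\ge0$.

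The terms of the next degree in $y_\pm$ give
\[
\bigl(X+i(h+l)\omega\bigr)\tilde I=c\,(1/\xi)_x\,\p_pI,\qquad c\ne0 .
\]
This holds for $l=2$, and also for $l=0$ if the harmonic $h-2$ is absent. Put
$Z_1=z_+z_-\tilde I/(cI)-n/\xi$. Using $x(1/\xi)_x=-2/(3\xi)$, we find
\[
(\xi X+il\omega\xi)\,Z_1=-i\omega\,(nl+\tfrac23h).
\]
On the curve $z_+z_-=\Delta$ the function $Z_1$ is rational and satisfies a
regular linear equation, so it is polynomial in $\xi,\pi$. Thus (\ref{Z}) is
solvable at $\eta=0$ whenever $nl+\frac23h\ne0$.

For $l=2$ this gives (\ref{res}). Only harmonics divisible by $6$ can then occur
in the lowest part, so $l=0$ applies and gives $h=0$. The lowest part of $K^0$ is
therefore a multiple of $(z_+z_-)^{n/2}\eta^e$.

Write $K^0=C+\pi S$ in the variables $\xi,y_\pm$ and
$\Delta=p^2+y^2/\xi+w_4\xi^3$. Let $y_+^hK_h$ be its part of harmonic $h\ge0$.
By (\ref{CS}), $D_\tau$ acts on $K_h$ as $\p+ih\omega\xi$, plus the terms
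$y_+^2\mathcal E_++y_-^2\mathcal E_-$, where
\[
\mathcal E_\pm(C+\pi S)=\pm2i\omega\,\p_\Delta(C+\pi S)-S_\xi .
\]
We have $K_0=\eta^e(\Delta^{n/2}+O(\eta))$ and $K_2=O(\eta^e)$. Also
$K_4=O(\eta^e)$. Indeed, its coefficient of $\eta^{e-1}$ is annihilated by
$\p+4i\omega\xi$ at $\eta=0$, and $4\omega/\Omega\notin\Z$.

Modulo $\eta^{e+2}$, the harmonic $0$ of $D_\tau K^0=0$ shows that $K_0$ depends
only on $\Delta$ and $\eta$. The harmonic $2$ then gives
$(\p+2i\omega\xi)K_2\equiv-2i\omega\,\p_\Delta K_0$. So (\ref{Z}) with $l=2$ is
solvable modulo $\eta^2$. Hence $j=0$ and $w_4=a_0$.

To find $w_3$, return to the full system. Subtract from $K$ the polynomial in
$E$ that equals $K$ on the plane $y=q=0$. The lowest remaining term in $y,q$ is
an invariant binary form of the normal variational equation. Its coefficients
are elliptic functions of $\tau$ for generic $E$. A form invariant under a
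nontrivial unipotent matrix is a power of a linear form. Consequently:
\begin{equation}\label{mono}
\parbox{0.85\textwidth}{if a local monodromy is not diagonalizable, then the
whole monodromy group has an invariant line.}
\end{equation}
With $Q=E\xi-W$, the variational equation is
\[
Qy_{\xi\xi}+\bigl(\tfrac12Q_\xi-Q/\xi\bigr)y_\xi+(a_0\xi^2+\xi)\,y=0 .
\]
On the elliptic curve its only singular points are the two poles of $\xi$, where
the exponents are $\pm1$. Substituting $y=\xi+y_0+y_1/\xi+\dots$ gives
$1-\frac12w_3+a_0y_0=0$ and $y_0=0$. So logarithms occur at both poles unless
$w_3=2$.

If they occur, (\ref{mono}) yields a multiplicative solution $y$ that has no
poles and vanishes at both of these points. Then the residues of $D_\tau y/y$
have a positive sum, which is impossible. Thus $w_3=2$ and $W=4fg+\gamma$ for
suitable constants of integration. This is family (i).

\head{Cases (ii) and (iii) with cubic $W$.}
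Here $(A,B)=(1,\xi)$ or $(\xi,1)$, and
$W=\frac13\beta\xi^3+w_2\xi^2+w_1\xi+w_0$. Adding a constant to $U$, we remove
$w_0$ in the first case and $w_1$ in the second. Put $(Y,e)=(y,w_1)$ in the first
case and $(Y,e)=(q,-E)$ in the second. With primes denoting $D_\tau$,
\begin{equation}\label{cub}
\xi''=-\tfrac12(Y^2+\beta\xi^2+2w_2\xi+e),\qquad Y''=-\xi Y .
\end{equation}
Give $\xi$ and $Y$ weight $2$, and their derivatives weight $3$. After
subtracting a polynomial in $E$, the part $K^0$ of top weight is a second
integral of the homogeneous potential. For $a=x$ the theorem quoted in the
Introduction gives $\beta\in\{1,6,16\}$.

For the homogeneous Holt potential, of degree $\frac43$, there are invariant
lines $y=0$ (if $\beta\ne0$) and $y^2=\frac32(\beta-2)x^2$ (non-isotropic if
$\beta\ne\frac43$). The normalized transversal eigenvalues of the Hessian on
them are $2/\beta$ and $\beta-1$. The normal variational equations are
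hypergeometric \cite{Yo87}, with exponent differences $\frac12,\frac34$ and
$n/4$ or $n'/4$, where
\[
n^2=1+48/\beta,\qquad n'^2=24\beta-23 .
\]
The lowest term of $K^0$ gives each equation an invariant form with algebraic
coefficients, so each is solvable by quadratures. By Kimura's theorem \cite{Ki}
this requires $n,n'\in\Z\cup\frac43\Z$. The values $\beta=0$ and $\beta=\frac43$
fail at once. For the others,
\[
(9n^2-9)(9n'^2+207)=2^7\,3^6 .
\]
So $9n^2-9$ is a positive divisor of $2^73^6$ not exceeding $450$. This leaves
$n=2,3,5,7$, that is, $\beta=16,6,2,1$.

For $\beta=2$ use polar coordinates $r,\theta$ and the angular momentum $\ell$.
Up to a factor, $U=r^{4/3}(1+c\theta^4+\dots)$ with $c\ne0$. Let $X$ be the
radial flow, with energy $E_0=p_r^2+r^{4/3}$. Then
\[
X(p_rr^s)=sE_0r^{s-1}-(s+\tfrac23)r^{s+1/3}.
\]
The powers $r^{-2}$ and $r^{4/3}$ require $s\equiv-1$ and $s\equiv1$ modulo
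$\frac43$. These classes are distinct, and neither contains $0$ or $-\frac23$. So
no nonzero combination of $r^{-2}$ and $r^{4/3}$ over $\C[E_0]$ is the
$X$-derivative of a polynomial in $p_r$.

Expand $K^0$, minus a polynomial in $E$, in powers of $\theta,\ell$. The lowest
part of $D$ is $X+\ell r^{-2}\p_\theta$. Comparing the two highest powers of
$\theta$ shows that the lowest term is $\chi(E_0)\ell^m$ with $m\ge1$. The term
$\sum I_j\theta^j\ell^{m+2-j}$ of $K^0-\chi(E)\ell^m$ then satisfies
\[
XI_j+(j+1)r^{-2}I_{j+1}=2cm\chi\,r^{4/3}\delta_{j3}.
\]
Descending in $j$ gives $I_j=0$ for $j\ge5$ and $I_4\in\C[E_0]$. The equation
with $j=3$ is then impossible. So $\beta\ne2$.

For $\beta=6$ we have family (i), whatever the lower coefficients of $W$. It
remains to show that $w_2=0$ for $\beta=16$ and $\beta=1$.

For $\beta=16$, the normal variational equation of (\ref{cub}) is
$Y''=(\frac34\wp(\tau)+\frac1{16}w_2)Y$. Its exponents at the pole are
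$-\frac12,\frac32$, and it has a logarithm if $w_2\ne0$. In that case
(\ref{mono}) gives an invariant line. But the local monodromy on a punctured
torus is a commutator, so it acts on this line by $1$, whereas its eigenvalues
are $-1$. Hence $w_2=0$.

For $\beta=1$, the functions $u_\pm=\xi\pm Y$ satisfy
$u_\pm''=-\frac12u_\pm^2-w_2\xi-\frac12e$. Put
\[
H_\pm=u_\pm'^2+\tfrac13u_\pm^3+eu_\pm,\qquad I=H_+-H_-,\qquad
I'=-2w_2\,\xi\,(u_+'-u_-').
\]
In the homogeneous system the $u_\pm$ are independent elliptic functions. For
$a=x$ the ratio of their lattices is $(H_+/H_-)^{1/6}$. For the Holt potential
$H_+=-H_-$, so the lattices are $\Lambda$ and $i\Lambda$ with varying modulus. In
both cases the lattices are generically incommensurable, so generic orbits are
Zariski dense in the level sets of $E,I$.

Hence $K^0=\Phi(E,I)$ with $\Phi$ rational and $\Phi_I\ne0$. The part $R$ of
$K-\Phi(E,I)$ of weight lower by two is rational in $\xi,\pi,y,q$. Along the
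homogeneous flow it satisfies
\[
R'=w_2\,\Phi_I\,(u_++u_-)(u_+'-u_-').
\]
At a pole $u_+=-12\tau^{-2}+O(1)$ the right side has residue
$24w_2\Phi_Iu_-''$. This must vanish, so $w_2=0$. We have obtained (ii) and
(iii), and also the last statement of Theorem \ref{main}.

\head{Case (iv): $a=a_0+x^{-6}$.}
Put $\Delta=p^2+x^{-6}t^2$ and $k=\deg\psi$. Take the part of (\ref{coh}) of top
degree that is even in $p$, and set $t=1$. Write the corresponding component of
$R$ as $p\sum S_j\Delta^j$. Up to a constant factor in $r$,
\[
S_{j-1}'-x^{-6}\bigl(S_j'-3S_j/x\bigr)\equiv\delta_{jk}\,r
\pmod{\Span(1,x^{-6})}.
\]
Solving upwards, the $S_j$ with $j<k$ are combinations of $x^{6n+1}$ and
$x^{6n+3}$, $n\ge0$. Solving downwards, those with $j\ge k$ are combinations of
$x^{-6n}$ and $x^{1-6n}$. Therefore
\begin{equation}\label{list}
r\in\Span\{x^{6n},\,x^{-6n},\,x^{6n+2},\,x^{-6n-7}:\ n\ge0\}.
\end{equation}

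Apply this to $G_1$. By (\ref{G1}), $b$ equals
$\frac14x^{-4}+\gamma x^{-2}+\frac14a_0x^2$ plus a combination of the powers in
(\ref{list}). Parts (a) and (c) of Lemma \ref{growth} exclude the exponents above
$2$ and below $-6$. So $b$ has the form (\ref{b6}), up to a constant.

Now apply (\ref{list}) to $G_2$. Neither $x^4$ nor $x^{-10}$ is in the list, so
(\ref{G2}) gives $\mu=0$ and $\delta(\nu-a_0)=0$. Thus $a_0=4\nu$ or $a_0=\nu$,
which is family (iv). This completes the proof of Theorem \ref{main}.

\vskip0.3cm
The Lax pairs for (ii) and (iii) are those of \cite{Fo,Ts}. With Theorem
\ref{lax}, the only non-separable integrable potential of the class
(\ref{class}) left without a Lax pair with spectral parameter is (iv) with $k=1$,
for which we have not found one. Potentials with an additional term $c(x)y$ are
not covered by Theorem \ref{main}. They include further integrable cases, such as
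the potential $yx^{-2/3}$ of \cite{PW} and system 3 of \cite{YH}.

\end{document}
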